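\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Kinf}{\mathcal{K}_{\inf}}
\newcommand{\ualpha}{\overline{\alpha}}
\newcommand{\up}{\overline{p}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{Gaussian Deviation Bounds for Dirichlet Weighted Sums\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

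\begin{abstract}
We give a short proof of the Gaussian lower and upper bounds of
\citet{belomestny2023} for the tail of a Dirichlet weighted sum. We write the two
Dirichlet tails and the Gaussian tail as integrals of three angles against the
same positive weight, and we order the angles by the maximum principle for
harmonic functions. The argument involves no approximation, so it removes both
the factors $1\pm\varepsilon$ of the original theorem and its assumption that two
of the parameters are large. For two coordinates we recover the binomial
inequalities of \citet{alfers1984} and \citet{zubkov2013}. As an application, we
relax the condition on the prior in a deviation bound for the Dirichlet process
posterior.
\end{abstract}

\section{Introduction}

The Dirichlet distribution is the standard model for a random probability vector.
It describes the finite-dimensional laws of the Dirichlet process
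\citep{ferguson1973}, the weights of the Bayesian bootstrap \citep{rubin1981}, and
the posterior used by sampling algorithms in bandits \citep{riou2020} and
reinforcement learning \citep{tiapkin2022a,tiapkin2022b}.

These applications call for bounds on the probability that a weighted sum of the
coordinates crosses a given level, with no loss in the dimension.
\citet[Theorem~1]{belomestny2023} compare this probability with a Gaussian tail,
from below and from above, up to factors $1\pm\varepsilon$. They assume that the
parameters attached to the smallest and the largest weight are at least
$c_0\varepsilon^{-2}$, where $c_0\approx290$. Their proof derives an integral
formula for the density, expands it at a saddle point, estimates three remainder
terms, and integrates the result using a two-sided estimate of the rate function.
We know of no other proof of their theorem.

Our contribution has two parts. First, we give a proof that works directly with
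the tail probability and needs no density formula, expansion or remainder
estimate. It reduces both bounds to a comparison of the boundary values of three
harmonic functions. Second, the same proof shows that the theorem holds with
$\varepsilon=0$ for all positive parameters.

The closest earlier results are the following. Gaussian bounds with shifted
parameters go back to the work of \citet{alfers1984} on the Beta distribution.
\citet{zubkov2013} gave a complete proof of the binomial version, and
\citet{harremoes2016} treated further one-dimensional families. The argument of
Zubkov and Serov uses the explicit Beta density to count the sign changes of a
derivative. In arbitrary dimension, \citet{tiapkin2022a} obtained a lower bound
with a polynomial loss by applying the saddle point method to the density.
\citet{tiapkin2022b} refined it to a Gaussian lower bound, assuming that one weight
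is more than twice the others and that its parameter is at least logarithmic in
the sum of the parameters. Exponential upper bounds without the Gaussian prefactor
hold for all parameters; see \citet{tiapkin2022b}, and \citet{perrault2025} for
refinements with shifted parameters.

\paragraph*{Notations}
Let $\Delta_m$ be the set of probability vectors indexed by $\{0,\ldots,m\}$, and
let $e_0,\ldots,e_m$ be its vertices. For $p,q\in\Delta_m$ we write
$pf=\sum_jp(j)f(j)$ and $\KL(p,q)=\sum_jp(j)\log(p(j)/q(j))$. The law
$\Dir(\alpha)$ on $\Delta_m$ has density proportional to
$\prod_jw_j^{\alpha_j-1}$. Throughout, $\zeta$ is a standard normal variable,
$\HH=\{z\in\mathbb{C}:\im z>0\}$, and $\log$ and $\arg$ take their principal
values.

\section{Main Results}

Fix $m\geq1$, $b>0$, and a function $f\colon\{0,\ldots,m\}\to[0,b]$ with $f(0)=0$
and $f(m)=b$. Given $\alpha\in(0,\infty)^{m+1}$, put
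\[
 \ualpha=\sum_{j=0}^m\alpha_j,\qquad \up=\alpha/\ualpha,\qquad
 \alpha^+=\alpha+e_m,\qquad \alpha^-=\alpha+e_0 .
\]
Deviations are measured by the minimal Kullback--Leibler divergence
\[
 \Kinf(p,\mu,f)=\inf\{\KL(p,q):q\in\Delta_m,\ qf\geq\mu\}.
\]

\begin{theorem}\label{thm:main}
The following bounds hold for every $\alpha\in(0,\infty)^{m+1}$ and every
$\mu\in(\up f,b)$.
\begin{description}
\item[Lower Bound]
$\displaystyle\quad\P_{w\sim\Dir(\alpha^+)}(wf\geq\mu)\ \geq\
\P\Bigl(\zeta\geq\sqrt{2\ualpha\,\Kinf(\up,\mu,f)}\Bigr).$
\item[Upper Bound]
$\displaystyle\quad\P_{w\sim\Dir(\alpha^-)}(wf\geq\mu)\ \leq\
\P\Bigl(\zeta\geq\sqrt{2\ualpha\,\Kinf(\up,\mu,f)}\Bigr).$
\end{description}
\end{theorem}

Theorem~1 of \citet{belomestny2023} follows at once, since
$1-\varepsilon<1<1+\varepsilon$. Its two corollaries improve in the same way. They
are stated in terms of the signed root
\[
 A(p,\mu,f)=\sgn(\mu-pf)\sqrt{2\inf\{\KL(p,q):q\in\Delta_m,\ qf=\mu\}}\,.
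\]

\begin{corollary}\label{cor:all}
For every $\alpha\in(0,\infty)^{m+1}$ and every $\mu\in(0,b)$,
\[
 \P_{w\sim\Dir(\alpha^-)}(wf\geq\mu)\ \leq\
 \P\bigl(\zeta\geq\sqrt{\ualpha}\,A(\up,\mu,f)\bigr)\ \leq\
 \P_{w\sim\Dir(\alpha^+)}(wf\geq\mu).
\]
\end{corollary}

\begin{corollary}\label{cor:two}
Suppose that $\alpha_0,\alpha_m>1$, and set $\up^+=(\alpha-e_m)/(\ualpha-1)$ and
$\up^-=(\alpha-e_0)/(\ualpha-1)$. If $w\sim\Dir(\alpha)$ and $\mu\in(0,b)$, then
\[
 \P\bigl(\zeta\geq\sqrt{\ualpha-1}\,A(\up^+,\mu,f)\bigr)\ \leq\ \P(wf\geq\mu)\ \leq\
 \P\bigl(\zeta\geq\sqrt{\ualpha-1}\,A(\up^-,\mu,f)\bigr).
\]
\end{corollary}

\paragraph*{Discussion}
We comment on the sharpness of these bounds and on their binomial case.
\begin{itemize}
\item The constant $1$ in front of the Gaussian tail is optimal on both sides.
Indeed, fix $\up$, take $\mu=\up f$ and let $\ualpha\to\infty$. By the central
limit theorem, all three terms in Corollary~\ref{cor:all} tend to $1/2$.
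\item Take $m=b=1$ and $\alpha=(n-k,k)$ with integers $0<k<n$. The outer terms in
Corollary~\ref{cor:all} are then $\P(B\leq k-1)$ and $\P(B\leq k)$ for
$B\sim\mathrm{Bin}(n,\mu)$, and we obtain the inequalities of \citet{zubkov2013}.
\end{itemize}

Several ingredients of the proof come from earlier work. The function $F$ used
below and its saddle point are, up to a rotation and a scaling, those of
\citet{tiapkin2022a} and \citet{belomestny2023}. The dual formula for $\Kinf$ is
due to \citet{honda2010}, and we include its short proof. Inversion along a path
of steepest descent is classical \citep{daniels1954}. \citet{kwasnicki2019} studies
such paths, under the name of spines, for a class of exponents that includes ours.
The substitution $z\mapsto r+W(z)$ in Lemma~\ref{lem:angles} is that of
\citet{lugannani1980}, and the Gaussian identity in Lemma~\ref{lem:repr} is a form
of the formula of \citet{craig1991}. The step that we believe to be new is
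Lemma~\ref{lem:angles}. The Lugannani--Rice substitution is normally expanded near
the saddle point. Here it maps $\HH$ into itself, and this bounds its argument on
the whole half-plane.

\section{Application: The Dirichlet process posterior with a light prior}

Let $g$ be a measurable $[0,1]$-valued function with $g(x_0)=0$ and $g(x_1)=1$, and
let $\widehat P_n$ be the empirical measure of a sample $Z=(Z_1,\ldots,Z_n)$.
Consider the Dirichlet process prior with base measure
$\gamma\delta_{x_0}+\gamma\delta_{x_1}$, and let $\widetilde P_n$ be a draw from
the posterior. Given $Z$, the variable $\widetilde P_ng$ has the law of $wf$, where
$w\sim\Dir(\gamma,1,\ldots,1,\gamma)$ and $f=(0,g(Z_1),\ldots,g(Z_n),1)$
\citep{ferguson1973}.

\begin{proposition}\label{prop:dp}
Let $\gamma>1$ and $N=n+2\gamma-1$. For every $\delta\in(0,1/2)$,
\[
 \P\biggl(\widetilde P_ng-\widehat P_ng\geq
 \sqrt{\frac{\log(1/(2\delta))}{2N}}+\frac{\gamma}{N}\ \biggm|\ Z\biggr)\leq\delta .
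\]
\end{proposition}

\begin{proof}
Denote the square root by $s$ and put $\mu=\widehat P_ng+s+\gamma/N$. We may assume
$\mu<1$, since otherwise the probability is zero. For
$\alpha=(\gamma-1,1,\ldots,1,\gamma)$ we have $\ualpha=N$ and
$\up f=(n\widehat P_ng+\gamma)/N\leq\mu-s$. Pinsker's inequality gives
$\Kinf(\up,\mu,f)\geq2s^2$. By Theorem~\ref{thm:main}, the probability is at most
$\P(\zeta\geq2s\sqrt N)\leq\frac12\rme^{-2Ns^2}=\delta$.
\end{proof}

Proposition~1 of \citet{belomestny2023} gives this bound for
$\gamma\geq c_0\varepsilon^{-2}+1$, with $\log((1+\varepsilon)/\delta)$ in place of
$\log(1/(2\delta))$.

\section{Proof of the main results}

Besides Cauchy's theorem and the representation of a Dirichlet vector by gamma
variables, we use two textbook facts.

\medskip\noindent\emph{Inversion formula.}
Let $X$ be a real random variable, $M(z)=\E[\rme^{zX}]$, and $c>0$. If
$M(c)<\infty$ and $M(z)/z$ is integrable on $c+\rmi\R$, then
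\begin{equation}\label{eq:inversion}
 \P(X\geq0)=\frac1\pi\im\int_c^{c+\rmi\infty}M(z)\,\frac{\rmd z}{z}.
\end{equation}
This is Fourier inversion of $\int_\R\rme^{zx}\,\P(X\geq x)\,\rmd x=M(z)/z$,
combined with $M(\bar z)=\overline{M(z)}$.

\medskip\noindent\emph{Maximum principle} \citep[Lemma~I.1.1]{garnett2005}.
If $h$ is bounded and harmonic on $\HH$, and $\liminf_{z\to x}h(z)\geq0$ for all
but finitely many $x\in\R$, then $h\geq0$ on $\HH$.

\subsection{Proof of Theorem~\ref{thm:main}}

Put $a_j=f(j)-\mu$, so that $a_0\leq a_j\leq a_m$ and $a_0<0<a_m$. Let
$I=(1/a_0,1/a_m)$ and
\[
 F(z)=\sum_{j=0}^m\alpha_j\log(1-a_jz).
\]
This function is holomorphic in a neighbourhood of $\HH\cup I$. For
$z=x+\rmi y\in\HH$,
\begin{equation}\label{eq:F}
 \im F'(z)=-y\sum_{j=0}^m\frac{\alpha_ja_j^2}{|1-a_jz|^2}<0,
 \qquad
 \re F(z)\geq\sum_{j:\,a_j\neq0}\alpha_j\log(|a_j|y).
\end{equation}
On $I$, the function $F$ is real, strictly concave, and tends to $-\infty$ at both
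ends. Since $F(0)=0$ and $F'(0)=\ualpha(\mu-\up f)>0$, its maximizer $\lambda$ lies
in $(0,1/a_m)$. Set $r=\sqrt{2F(\lambda)}>0$. Then
\begin{equation}\label{eq:dual}
 r=\sqrt{2\ualpha\,\Kinf(\up,\mu,f)}.
\end{equation}
Indeed, if $qf\geq\mu$ and $\KL(\up,q)<\infty$, Jensen's inequality gives
\[
 \frac{F(\lambda)}{\ualpha}-\KL(\up,q)
 =\sum_{j=0}^m\up(j)\log\frac{q(j)(1-\lambda a_j)}{\up(j)}
 \leq\log\bigl(1-\lambda(qf-\mu)\bigr)\leq0.
\]
The left side vanishes for $q(j)=\up(j)/(1-\lambda a_j)$. This $q$ is admissible:
$F'(\lambda)=0$ means $\sum_jq(j)a_j=0$, whence
$\sum_jq(j)=\sum_jq(j)(1-\lambda a_j)=1$ and $qf=\mu$.

We first construct a path from $\lambda$ along which $F$ is real.

\begin{lemma}\label{lem:path}
There is a smooth path $(z_t)_{t>0}$ in $\HH$ such that $F(z_t)=(r^2+t^2)/2$,
$z_t\to\lambda$ as $t\downarrow0$, and $\im z_t\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
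Fix $y>0$. By \eqref{eq:F}, the function $x\mapsto\im F(x+\rmi y)$ has a negative
derivative. Its limits at $-\infty$ and $+\infty$ are $\pi\sum_{a_j<0}\alpha_j>0$
and $-\pi\sum_{a_j>0}\alpha_j<0$. So it has a unique zero $x(y)$, which is smooth
in $y$ by the implicit function theorem. For fixed $x\in I\setminus\{\lambda\}$ and
small $y$, the number $\im F(x+\rmi y)=yF'(x)+o(y)$ has the sign of $\lambda-x$.
Hence $x(y)\to\lambda$ as $y\downarrow0$.

The real function $v(y)=F(x(y)+\rmi y)$ satisfies
$v'(y)/F'(x(y)+\rmi y)=x'(y)+\rmi$. Taking imaginary parts and using
$\im(1/F')>0$, we get $v'>0$. Moreover $v(0+)=r^2/2$, and $v(y)\to\infty$ as
$y\to\infty$ by \eqref{eq:F}. We can therefore parametrize the path
$x(y)+\rmi y$ by $t=\sqrt{2v(y)-r^2}\in(0,\infty)$.
\end{proof}

For $\ell\in\{0,m\}$, the map $z\mapsto z/(1-a_\ell z)$ sends $\HH$ into itself.
Thus
\[
 \theta_\ell(z)=\arg\frac{z}{1-a_\ell z}
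\]
is harmonic on $\HH$ with values in $(0,\pi)$. The next lemma expresses each
probability in the theorem through an angle.

\begin{lemma}\label{lem:repr}
Let $k(t)=\pi^{-1}t\,\rme^{-(r^2+t^2)/2}$. For $\ell\in\{0,m\}$,
\[
 \P_{w\sim\Dir(\alpha+e_\ell)}(wf\geq\mu)=\int_0^\infty\theta_\ell(z_t)\,k(t)\,\rmd t,
 \qquad
 \P(\zeta\geq r)=\int_0^\infty\arg(r+\rmi t)\,k(t)\,\rmd t.
\]
\end{lemma}

\begin{proof}
Write $w_j=G_j/\sum_iG_i$, where $G_0,\ldots,G_m$ are independent gamma variables
with unit scale and shape vector $\alpha+e_\ell$. Then $wf\geq\mu$ if and only if
$X=\sum_ja_jG_j\geq0$, and $\E[\rme^{zX}]=\rme^{-F(z)}/(1-a_\ell z)$ for
$\re z\in I$. Since $\rme^{-F}$ is bounded on $\lambda+\rmi\R$ and $a_\ell\neq0$,
formula \eqref{eq:inversion} applies and gives
\[
 \P(wf\geq\mu)=\frac1\pi\im\int_\lambda^{\lambda+\rmi\infty}
 \rme^{-F(z)}\,\frac{\rmd z}{z(1-a_\ell z)}.
\]
The integrand is holomorphic on $\HH$ and near $\lambda$, so Cauchy's theorem lets
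us replace the vertical ray by the path $(z_t)$. To justify this at infinity, join
the two by a horizontal segment at height $y$. For large $y$ we have
$|\rme^{-F}|\leq1$ there by \eqref{eq:F}. By the Cauchy--Schwarz inequality, the
integral over the segment has modulus at most
\[
 \frac1{|a_\ell|}\int_\R\frac{\rmd x}{|x+\rmi y|\,|x-1/a_\ell+\rmi y|}
 \leq\frac{\pi}{|a_\ell|\,y}\longrightarrow0 .
\]
Now $F$ is real on the path, and $1/(z(1-a_\ell z))$ is the derivative of
$\log(z/(1-a_\ell z))$. Therefore
\[
 \P(wf\geq\mu)=\frac1\pi\int_0^\infty\rme^{-(r^2+t^2)/2}\,\rmd\theta_\ell(z_t).
\]
For $X=\zeta-r$ we have $\E[\rme^{(r+\rmi t)X}]=\rme^{-(r^2+t^2)/2}$, so
\eqref{eq:inversion} with $c=r$ reads
\[
 \P(\zeta\geq r)=\frac1\pi\int_0^\infty\rme^{-(r^2+t^2)/2}\,\rmd\arg(r+\rmi t).
\]
Integrate both formulas by parts. There are no boundary terms: both angles are
bounded, and both tend to $0$ as $t\downarrow0$ because $\lambda/(1-a_\ell\lambda)$
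and $r$ are positive.
\end{proof}

It remains to compare the angles.

\begin{lemma}\label{lem:angles}
For every $t>0$ we have $\theta_0(z_t)\leq\arg(r+\rmi t)\leq\theta_m(z_t)$.
\end{lemma}

\begin{proof}
For $z\in\HH\cup I$, write
\[
 r^2-2F(z)=(z-\lambda)\,Q(z),\qquad
 Q(z)=-2\int_0^1F'\bigl(\lambda+s(z-\lambda)\bigr)\,\rmd s .
\]
If $z\in\HH$, then $z-\lambda\in\HH$, and $Q(z)\in\HH$ by \eqref{eq:F}. Define
$W(z)=\sqrt{z-\lambda}\,\sqrt{Q(z)}$, where the square root maps the closed upper
half-plane onto the closed first quadrant. Then $W$ is continuous on $\HH\cup I$,
maps $\HH$ holomorphically into $\HH$, and satisfies $W^2=r^2-2F$. In particular
$W(z_t)=\rmi t$. So
\[
 \varphi(z)=\arg\bigl(r+W(z)\bigr)
\]
is harmonic on $\HH$ with values in $(0,\pi)$, and $\varphi(z_t)=\arg(r+\rmi t)$.

For $x\in I$, the number $Q(x)$ has the sign of $x-\lambda$, and hence
$W(x)=\sgn(x-\lambda)\sqrt{r^2-2F(x)}$. Since $F<0$ on $(1/a_0,0)$ and $F>0$ on
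$(0,\lambda]$, the function $r+W$ is negative on $(1/a_0,0)$ and positive on
$(0,1/a_m)$. Together with the signs of $x/(1-a_\ell x)$, this gives the following
boundary behaviour as $z\to x\in\R$:
\[
\begin{array}{c|ccc}
 & \quad 1/a_0<x<0\quad & \quad 0<x<1/a_m\quad & x\notin[1/a_0,1/a_m]\\ \hline
 \theta_0 & \pi & 0 & 0\\
 \varphi  & \pi & 0 & \text{stays in }[0,\pi]\\
 \theta_m & \pi & 0 & \pi
\end{array}
\]
The maximum principle, applied to $\varphi-\theta_0$ and to $\theta_m-\varphi$,
yields $\theta_0\leq\varphi\leq\theta_m$ on $\HH$. Evaluate at $z=z_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrate the inequalities of Lemma~\ref{lem:angles} against the positive weight
$k$. By Lemma~\ref{lem:repr},
\[
 \P_{w\sim\Dir(\alpha^-)}(wf\geq\mu)\ \leq\ \P(\zeta\geq r)\ \leq\
 \P_{w\sim\Dir(\alpha^+)}(wf\geq\mu),
\]
and $r$ is given by \eqref{eq:dual}.
\end{proof}

\subsection{Proof of Corollaries~\ref{cor:all} and~\ref{cor:two}}

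\begin{proof}
For $\mu>\up f$, the minimizer found in the proof of \eqref{eq:dual} satisfies
$qf=\mu$. Thus $A(\up,\mu,f)=\sqrt{2\Kinf(\up,\mu,f)}$, and
Corollary~\ref{cor:all} is Theorem~\ref{thm:main}. For the remaining values of
$\mu$, note that $wf$ has no atoms, because $f$ is not constant.

If $\mu<\up f$, replace $(f,\mu)$ by $(b-f,b-\mu)$ and reverse the order of the
indices. This exchanges $\alpha^+$ with $\alpha^-$ and changes the sign of $A$.
The case already proved gives
\[
 \P_{w\sim\Dir(\alpha^+)}(wf\leq\mu)\ \leq\
 \P\bigl(\zeta\leq\sqrt{\ualpha}\,A(\up,\mu,f)\bigr)\ \leq\
 \P_{w\sim\Dir(\alpha^-)}(wf\leq\mu),
\]
and we pass to complements. The case $\mu=\up f$ follows by letting
$\mu\downarrow\up f$ in Theorem~\ref{thm:main}. In this limit
$\Kinf(\up,\mu,f)\to0$, as one sees by taking $q=(1-s)\up+se_m$ with
$s\downarrow0$.

Finally, Corollary~\ref{cor:two} is Corollary~\ref{cor:all} applied to
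$\alpha-e_m$ for the lower bound and to $\alpha-e_0$ for the upper bound.
\end{proof}

\end{document}
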